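\documentclass[aps,twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Marginal couplings and absence of decoupling in the two-mode hydrodynamics of isotropic spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin superdiffusion in integrable isotropic chains has been modeled by two coupled stochastic Burgers equations with one free coupling $\lambda$. These equations were proposed to split at late times into two independent Kardar-Parisi-Zhang (KPZ) fields for every $\lambda$, whereas later simulations point to a line of fixed points. We prove, for any number of modes, that if correlations spread no faster than $t^{2/3}$, then every scaling limit retains the bare coupling tensor as the short-time slope of a correlation function. For every $\lambda\neq1$, this bound on the spreading and decoupling are therefore incompatible, and different $\lambda$ give inequivalent limits. Without any assumption on the spreading, we also compute the spin structure factor to first order in $\lambda-1$, with an explicit error bound. The correction is a quadratic function of the KPZ structure factor. It survives at late times and changes the shape of the scaling function, whose moment ratio $\langle x^4\rangle/\langle x^2\rangle^2$ becomes $2.812+0.346(\lambda-1)$.
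\end{abstract}

\maketitle

\paragraph{\textbf{Introduction} ---}
Spin transport in the isotropic Heisenberg chain resembles Kardar-Parisi-Zhang (KPZ) growth~\cite{KPZ} only in part. The dynamical exponent is $z=3/2$, as has now been derived microscopically (see \cite{Takasan} and references therein), and the structure factor is numerically close to the Pr\"ahofer-Spohn function $f_{\rm KPZ}$~\cite{PS,Ljubotina,Takeuchi}. Unlike the KPZ height, however, the transferred magnetization has a symmetric distribution~\cite{Krajnik,Rosenberg}. De Nardis, Gopalakrishnan and Vasseur~\cite{DGV} accounted for these facts with a non-linear fluctuating hydrodynamics (NLFH) for the magnetization $m$ and a velocity field $\phi$. Their equations contain a coupling $\lambda$ that symmetry leaves free. From simulations they concluded that $\lambda$ is irrelevant: the system would split at late times into two independent Burgers fields, and the spin structure factor would be $f_{\rm KPZ}$ for every $\lambda$. They suggested that the same could happen with many modes.

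This conclusion has been questioned. Roy \emph{et al.}~\cite{Roy1,Roy2} simulated the same equations, found scaling functions that vary with $\lambda$, and conjectured a line of fixed points. One-loop renormalization~\cite{Ertas,Weinberger} and mode-coupling theory~\cite{Roy1} support their picture, but neither approximation is controlled here. Fu \emph{et al.}~\cite{Fu} characterized the couplings for which the equations decouple by a change of variables, which leaves open whether decoupling emerges at large scales. Galilean invariance, which protects the KPZ non-linearity from renormalization~\cite{FNS}, is absent when $\lambda\ne1$.

In this letter we prove two results about these equations. First, the coupling tensor is not renormalized in any scaling limit with $z=3/2$. This shows that the scenario of Ref.~\cite{DGV} fails for every $\lambda\neq1$, and it separates the limits for all $\lambda$. Second, we give the exact first-order change of the structure factors near $\lambda=1$, and show that it is not a rescaling of $f_{\rm KPZ}$. We do not prove that $z=3/2$.

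\paragraph{\textbf{Context} ---}
In units where both susceptibilities equal one, the equations of Ref.~\cite{DGV} are
\begin{align}
&\partial_t m+\partial_x\big(m\phi-D_m\partial_xm-\sqrt{2D_m}\,\xi_m\big)=0,\label{eq:two}\\
&\partial_t \phi+\partial_x\big(\tfrac12m^2+\tfrac\lambda2\phi^2-D_\phi\partial_x\phi-\sqrt{2D_\phi}\,\xi_\phi\big)=0,\notag
\end{align}
with independent unit white noises ($\lambda$ is called $\lambda_\phi$ there). For $\lambda=1$ and $D_m=D_\phi$, the fields $u_\pm=(\phi\pm m)/\sqrt2$ obey independent Burgers equations. Eq.~\eqref{eq:two} is a case of the $N$-mode NLFH
\begin{equation}\label{eq:N}
\partial_tu_\alpha+\partial_x\big(G_{\alpha\beta\gamma}u_\beta u_\gamma-D_\alpha\partial_xu_\alpha-\sqrt{2D_\alpha}\,\xi_\alpha\big)=0,
\end{equation}
with $D_\alpha>0$, a sum over $\beta,\gamma$, and a totally symmetric tensor $G$. It corresponds to $G_{mm\phi}=1/2$ and $G_{\phi\phi\phi}=\lambda/2$. The symmetry of $G$ makes unit white noise stationary~\cite{Spohn,FH}, and we always start from that state.

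To define Eq.~\eqref{eq:N} we place it on a ring of length $R$ and keep the Fourier modes $|k|\le\Lambda$. We then let $\Lambda\to\infty$ and $R\to\infty$, along subsequences if necessary. Our results hold for every such limit. Technical estimates are proved in the Supplementary Material (SM).

A test function is a real $N$-component function $a(x)$ whose Fourier transform is smooth and compactly supported. We write $u_t(a)=\int dx\,a(x)\cdot u(x,t)$, and use $\|\cdot\|$ for the $L^2$ norm of both functions and random variables. The spreading of correlations is measured by the width
\begin{equation}
X(t)=\sup_a\frac{\|u_t(a)-u_0(a)\|}{\|a'\|}.
\end{equation}
For Eq.~\eqref{eq:two}, spin-flip symmetry leaves only the diagonal correlators $C_m$ and $C_\phi$. The sum rule $\int dx\,C_\alpha=1$ and the inequality $1-\cos kx\le k^2x^2/2$ then give $X(t)^2\le\max_\alpha\int dx\,x^2|C_\alpha(x,t)|$. Thus $X$ is at most the root-mean-square width. The part of the statement ``$z=3/2$'' that we need is
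\begin{equation}\label{eq:z}
X(t)\le K\,t^{2/3}\qquad(t\ge1)
\end{equation}
for some constant $K$. This is a theorem for $\lambda=1$ and $D_m=D_\phi$~\cite{BQS}. For other $\lambda$ it is the behavior inferred from simulations in Refs.~\cite{DGV,Roy1,Roy2}.

A \emph{scaling limit} is a limit of the finite-dimensional distributions of $L^{1/2}u(Lx,L^{3/2}t)$ along a sequence $L\to\infty$. Its averages are denoted $\langle\cdot\rangle_*$. Under \eqref{eq:z} every sequence has a convergent subsequence, because the equal-time law is white noise and time increments are uniformly small in mean square.

\paragraph{\textbf{Non-renormalization of the couplings} ---}
Let $G[b',a,a]=\int dx\,G_{\alpha\beta\gamma}b'_\alpha a_\beta a_\gamma$. We show, without assuming \eqref{eq:z}, that for $t\ge1$ and test functions with Fourier support in $|k|\le1$,
\begin{multline}\label{eq:vertex}
\Big|\langle u_t(b)\cos u_0(a)\rangle+t\,e^{-\|a\|^2/2}\,G[b',a,a]\Big|\\
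\le C\,t\,\|a'\|\,\|b'\|\,\Big\{1+\sum_\tau\Big[1+\frac{X(\tau)^2}{\tau}\Big]\Big\}.
\end{multline}
The sum runs over those $\tau=t/2,t/4,\dots$ that are at least $1$, and $C$ depends only on $G$ and the $D_\alpha$. The idea of testing a current against slow non-linear observables comes from Mazur-type bounds~\cite{Prosen,Doyon}. The dyadic argument below is the one behind Young integration and the sewing lemma~\cite{Gubinelli}.

We work first at finite $\Lambda$ and $R$, where the dynamics has a generator $\cL$. It\^o's formula gives $u_t(b)-u_0(b)=I_t+M_t$. Here $M_t$ is a martingale with $\|M_t\|^2\le Ct\|b'\|^2$, and $I_t$ is the time integral of
\begin{equation*}
\cL u(b)=\int dx\,\big(G_{\alpha\beta\gamma}b_\alpha'u_\beta u_\gamma+D_\alpha b_\alpha''u_\alpha\big).
\end{equation*}
Put $Q_t=\cos u_t(a)$. Both $u_0(b)$ and $M_t$ are orthogonal to $Q_0$, the former by parity. Hence
\begin{equation*}
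T(t)\equiv\langle u_t(b)\,Q_0\rangle=\langle I_t\,Q_0\rangle .
\end{equation*}
The initial slope $T'(0)=\langle\cL u(b)\,Q_0\rangle$ is a Gaussian average. Using $\langle f(u)e^{iu(a)}\rangle=e^{-\|a\|^2/2}\langle f(u+ia)\rangle$ and $\int b'=0$, and taking the real part,
\begin{equation}\label{eq:slope}
T'(0)=-e^{-\|a\|^2/2}\,G[b',a,a].
\end{equation}

It remains to carry this slope to long times. Stationarity gives $T(\tau)=\langle(I_{2\tau}-I_\tau)Q_\tau\rangle$, so
\begin{equation*}
T(2\tau)-2T(\tau)=-\langle(I_{2\tau}-I_\tau)(Q_\tau-Q_0)\rangle .
\end{equation*}
Since the cosine is $1$-Lipschitz, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:dyadic}
\Big|\frac{T(2\tau)}{2\tau}-\frac{T(\tau)}{\tau}\Big|\le\frac{\|I_\tau\|\,\|u_\tau(a)-u_0(a)\|}{2\tau}.
\end{equation}
Summing over all $\tau=t/2^n$ with $n\ge1$ bounds $|T(t)/t-T'(0)|$.

For $\tau<1$, Eq.~\eqref{eq:short} of the SM bounds the right side of \eqref{eq:dyadic} by $C\tau^{1/4}\|a'\|\|b'\|$, uniformly in $\Lambda$ and $R$. These terms have a bounded sum. In the finitely many terms with $\tau\ge1$ we use $\|I_\tau\|\le\|u_\tau(b)-u_0(b)\|+\|M_\tau\|$ and remove the regulators. All averages converge, because each $u_t(a)$ is Gaussian with bounded variance. Each such term is then at most
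\begin{equation*}
\frac{[X(\tau)+C\sqrt\tau]\,X(\tau)}{2\tau}\,\|a'\|\,\|b'\| .
\end{equation*}
This proves \eqref{eq:vertex}.

\paragraph{\textbf{Absence of decoupling} ---}
Now assume \eqref{eq:z}, so that the braces in \eqref{eq:vertex} are $O(t^{1/3})$. Apply \eqref{eq:vertex} at time $L^{3/2}t$ to $L^{-1/2}a(x/L)$ and $L^{-1/2}b(x/L)$. The norm $\|a\|$ is unchanged, $G[b',a,a]$ gains a factor $L^{-3/2}$, and $\|a'\|\|b'\|$ gains a factor $L^{-2}$. All powers of $L$ cancel, and \emph{every scaling limit obeys}
\begin{equation}\label{eq:limit}
\langle u_t(b)\cos u_0(a)\rangle_*=-t\,e^{-\|a\|^2/2}G[b',a,a]+O(t^{4/3})
\end{equation}
as $t\to0$, for all test functions. The slope is the bare one, although this limit is taken after the microscopic time has gone to infinity.

Choose $a$ and $b$ along fixed vectors $e$ and $e'$, with scalar profiles satisfying $\int b'a^2\ne0$. The slope then gives $G(e',e,e)$, and polarization gives all of $G$. So the law of the limit determines the coupling tensor. In particular, the limit is not Gaussian unless $G=0$, since the left side of \eqref{eq:limit} vanishes for a centered Gaussian process.

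Suppose that the limit decouples, meaning that for some basis $e_1,\dots,e_N$ the processes $e_i\cdot u$ are independent. Their equal-time covariance forces the basis to be orthogonal. Take $b$ along $e_i$, and $a$ in the span of the other basis vectors. The left side of \eqref{eq:limit} vanishes, so $G(e_i,e_j,e_l)=0$ whenever $j,l\neq i$. By symmetry only the entries $G(e_i,e_i,e_i)$ can be nonzero. Thus \emph{a scaling limit can decouple only if the bare non-linearity is already diagonal in some orthonormal basis}.

In that case the matrices $(G_\alpha)_{\beta\gamma}=G_{\alpha\beta\gamma}$ commute. For Eq.~\eqref{eq:two} they are
\begin{equation*}
G_m=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad G_\phi=\frac12\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},
\end{equation*}
which commute only at $\lambda=1$. We obtain an unconditional alternative: \emph{for every $\lambda\ne1$ and all $D_m,D_\phi>0$, either $X(t)/t^{2/3}$ is unbounded, or no scaling limit decouples in any basis}. Each case contradicts the scenario of Ref.~\cite{DGV}. For the fields $u_\pm$ proposed there, the obstruction reads
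\begin{multline*}
\langle u_{+,t}(b)\cos u_{-,0}(a)\rangle_*\\
=-\frac{(\lambda-1)\,t}{4\sqrt2}\,e^{-\|a\|^2/2}\int dx\,b'a^2+O(t^{4/3}).
\end{multline*}

Eq.~\eqref{eq:limit} also separates different couplings. Call two limits equivalent if they are related by an invertible linear map of the fields and a change of the units of $x$ and $t$, allowing $x\to-x$. Both have unit white-noise marginals, so the linear map is a multiple of an orthogonal one. By \eqref{eq:limit}, their tensors then differ by an orthogonal transformation and a nonzero factor. On the circle $(\phi,m)=(\cos\theta,\sin\theta)$,
\begin{equation*}
G(u,u,u)=\tfrac38(\lambda+1)\cos\theta+\tfrac18(\lambda-3)\cos3\theta .
\end{equation*}
The first harmonic vanishes only at $\lambda=-1$. Otherwise it restricts the transformation to $\theta\to\pm\theta$ or $\theta\to\pi\pm\theta$, and these preserve $(\lambda-3)/(\lambda+1)$. Hence \emph{any two values of $\lambda$ for which \eqref{eq:z} holds have inequivalent scaling limits}. This is the line of universality classes conjectured in Refs.~\cite{Roy1,Roy2}, with classes distinguished by their full laws.

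\paragraph{\textbf{Exact correction to the structure factor} ---}
One may still ask whether the magnetization correlator alone feels $\lambda$. We answer this near $\lambda=1$, and no longer assume \eqref{eq:z}. Let $D_m=D_\phi=D$ and
\begin{equation*}
\eps=\lambda-1,\qquad|\eps|\le\tfrac12,\qquad g=(3-\lambda)^{-1/2}.
\end{equation*}
For $\zeta>0$, define $c_\alpha(k,\zeta)=\zeta\int_0^\infty dt\,e^{-\zeta t}\hat C_\alpha(k,t)$. Let $c_0$ be the same quantity for the scalar Burgers equation, that is, Eq.~\eqref{eq:N} with $N=1$ and $G=g$. It is known exactly~\cite{IS,BCFV}, and depends on $g$ only through the units of $x$ and $t$. All three functions are real, by the symmetry $(x,u)\to(-x,-u)$. With
\begin{equation*}
w=c_0\big[1-(1+Dk^2/\zeta)\,c_0\big],
\end{equation*}
our second result is that, for all $\zeta>0$ and almost all $k$,
\begin{gather}
c_m=c_0+\tfrac\eps2\,w+E_m,\qquad c_\phi=c_0-\tfrac\eps2\,w+E_\phi,\notag\\
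|E_\alpha|\le\eps^2\,c_0(1-c_0)\big[1+(D^3\zeta)^{-1/2}\big].\label{eq:first}
\end{gather}
This is an expansion around the interacting KPZ theory, and contains all orders in $g$.

The key step is to use the two \emph{non-orthogonal} fields $y_\pm=g\phi\pm\sqrt{1-g^2}\,m$. Each is a unit white noise at fixed time, and their overlap is $\rho=2g^2-1=\eps/(2-\eps)$. Let $y$ be either one, and $y_\perp$ the unit combination of $m$ and $\phi$ orthogonal to it. Substitution in \eqref{eq:two} gives exactly
\begin{equation}\label{eq:forced}
\partial_ty+\partial_x\big(gy^2+\eta\,y_\perp^2-D\partial_xy-\sqrt{2D}\,\xi\big)=0,
\end{equation}
with $\eta=g\eps/2$ and no mixed term $y\,y_\perp$. On a functional $F$ of $y$ alone, the generator therefore acts as $\cL F=\cL_0F+\eta\cB F$. Here $\cL_0$ is the scalar generator and
\begin{equation}\label{eq:B}
\cB F=\int dx\,V_F(x)\,y_\perp(x)^2,\qquad V_F=\partial_x\frac{\delta F}{\delta y(x)} .
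\end{equation}
We may Wick order $y_\perp^2$, since $\int V_F=0$. In the adjoint $\cL^\dagger$, both $g$ and $\eta$ change sign.

Take $y=y_+$, and let $\tilde y$ be either $y_+$ or $y_-$. For a normalized Fourier mode $y_k$ with $k\neq0$, set
\begin{equation*}
F=(\zeta-\cL_0)^{-1}y_k,\qquad\tilde F=(\zeta-\cL_0^\dagger)^{-1}\tilde y_k .
\end{equation*}
These are functionals of $y$ and of $\tilde y$, respectively. With $\cR=(\zeta-\cL)^{-1}$, we have $\cR y_k=F+\eta\cR\cB F$ and $\cR^\dagger\tilde y_k=\tilde F-\eta\cR^\dagger\tilde\cB\tilde F$, where $\tilde\cB$ is \eqref{eq:B} for $\tilde y$. In the inner product $(f,h)=\langle\bar fh\rangle$, this gives the exact identity
\begin{equation}\label{eq:res}
(\tilde y_k,\cR y_k)=(\tilde y_k,F)+\eta(\tilde F,\cB F)-\eta^2(\tilde\cB\tilde F,\cR\cB F).
\end{equation}
Denote $\zeta$ times the left side by $c_{++}$ or $c_{+-}$.

For $\tilde y=y_+$, the first term is $c_0/\zeta$. The second vanishes upon averaging over $y_\perp$.

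For $\tilde y=y_-$, the first term is $\rho c_0/\zeta$. In the second we split $F=(c_0/\zeta)y_k+F^\circ$, where $F^\circ$ has Wick degree at least two. The conditional average of ${:}y_\perp^2{:}$ given $\tilde y$ is $(1-\rho^2){:}\tilde y^2{:}$, and $g\tilde y^2$ is the non-linear current of the scalar equation. Therefore
\begin{align*}
g\,(\tilde F,\cB y_k)&=(1-\rho^2)\big(\tilde F,(\cL_0+Dk^2)\tilde y_k\big)\\
&=(1-\rho^2)\big[(1+Dk^2/\zeta)c_0-1\big].
\end{align*}
Altogether,
\begin{align}
c_{++}&=c_0+r_{++},\notag\\
c_{+-}&=\rho c_0-\tfrac\eps2(1-\rho^2)\,w+r_{+-},\label{eq:cpm}
\end{align}
where the remainders contain the last term of \eqref{eq:res} and the contribution of $F^\circ$. On the other hand, the definition of $y_\pm$ gives $2c_{+\pm}=(1+\rho)c_\phi\pm(1-\rho)c_m$. Solving for $c_m$ and $c_\phi$ and bounding the remainders, as we do in the SM, yields \eqref{eq:first}.

\paragraph{\textbf{Scaling function} ---}
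Let $\zeta\to0$ at fixed $\kappa=k\,(2\sqrt2\,g/\zeta)^{2/3}$. Then $Dk^2/\zeta\to0$, and known results on the scalar equation (see the SM) give
\begin{equation*}
c_0\to c_*(\kappa)=\int_0^\infty d\tau\,e^{-\tau}\hat f_{\rm KPZ}(\kappa\tau^{2/3}).
\end{equation*}
If also $\eps/\sqrt\zeta\to0$, Eq.~\eqref{eq:first} implies
\begin{equation}\label{eq:scal}
\frac{c_m-c_0}{\eps}\to\frac{c_*(1-c_*)}2,\quad\frac{c_\phi-c_0}{\eps}\to-\frac{c_*(1-c_*)}2 .
\end{equation}
The response to $\lambda$ thus neither decays nor grows with time. The coupling is marginal, and the correction does not depend on $D$.

To see that the correction changes the shape, expand $c_*=1-\mu_2\kappa^2/2+\mu_4\kappa^4/24-\dots$, where $\mu_n=\Gamma(1+2n/3)\int dx\,x^nf_{\rm KPZ}(x)$. Adding $\pm\frac\eps2c_*(1-c_*)$, with the upper sign for $m$, changes these coefficients to
\begin{equation*}
\mu_2\big(1\mp\tfrac\eps2\big),\qquad\mu_4\mp\tfrac\eps2\big(\mu_4+6\mu_2^2\big).
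\end{equation*}
The change of units contributes $g^{4/3}\propto1+\eps/3$ to the second moment. To first order, the mean-square widths of the two scaling functions are therefore multiplied by
\begin{equation}
1-\eps/6\quad\text{for }m,\qquad1+5\eps/6\quad\text{for }\phi .
\end{equation}
The ratio $\cK=\langle x^4\rangle/\langle x^2\rangle^2$, which no rescaling can change, becomes
\begin{equation}\label{eq:kurt}
\cK_{m,\phi}=\cK_{\rm KPZ}\pm\frac\eps2\Big[\cK_{\rm KPZ}-\frac{6\,\Gamma(7/3)^2}{\Gamma(11/3)}\Big].
\end{equation}
The last fraction equals $2.120$, and the tabulated value is $\cK_{\rm KPZ}=2.812$~\cite{PS}. Hence $\cK_{m,\phi}=2.812\pm0.346\,(\lambda-1)$. For $\lambda<1$ the magnetization peak becomes wider and flatter, and the $\phi$ peak narrower. These signs agree with the simulations at $\lambda=0$ in Refs.~\cite{Roy1,Roy2}.

\paragraph{\textbf{Discussion} ---}
We have shown that the coupling left free in Ref.~\cite{DGV} is a physical parameter at large scales. Every $z=3/2$ scaling limit records it through \eqref{eq:limit}, and the spin scaling function responds to it through \eqref{eq:scal}. Symmetry alone therefore does not lead from the two-mode theory to two independent Burgers fields. An explanation of the Heisenberg data along these lines needs a microscopic reason for $\lambda=1$.

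Adding modes to Eq.~\eqref{eq:N} does not restore decoupling. Diagonalizable tensors form a family of dimension $N(N+1)/2$, in a space of dimension $N(N+1)(N+2)/6$. If $m$ is promoted to an $SU(2)$ triplet with $G_{m_am_b\phi}=\delta_{ab}/2$, then $G_{m_1}$ and $G_{m_2}$ do not commute. Under \eqref{eq:z}, that theory decouples for no value of $\lambda$.

Two questions remain open. We have not proved \eqref{eq:z} for $\lambda\ne1$, so we do not exclude a decoupled limit accompanied by a width that outgrows $t^{2/3}$. Also, the error in \eqref{eq:first} is smaller than the correction only for times $t\sim1/\zeta\ll D^3/\eps^2$. Eqs.~\eqref{eq:scal}--\eqref{eq:kurt} give the late-time limit of the first-order response, and we have not shown that this response commutes with $t\to\infty$ at fixed $\eps$. Our results concern the hydrodynamic equations, and leave the scaling function of the Heisenberg chain itself undetermined.

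\newpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplementary Material}
\end{center}

\section{Regularized dynamics and short-time bounds}

The estimates in this section follow the resolvent method of Refs.~\cite{KV,LQSY}. We expand $u_\alpha(x)=R^{-1/2}\sum_{|k|\le\Lambda}u_{\alpha,k}e^{ikx}$, with $k\in(2\pi/R)\mathbb Z$ and $R\ge1$, and project Eq.~\eqref{eq:N} on these modes. Test functions are periodized. The result is a finite-dimensional diffusion with generator $\cL=\cS+\cA$.

The linear part $\cS$ is symmetric for the unit Gaussian measure. It multiplies a Wick product of modes $u_{\alpha_i,k_i}$ by $-\sum_iD_{\alpha_i}k_i^2$. The non-linear part $\cA$ is a vector field with zero divergence, since the contributions of $k$ and $-k$ cancel. It conserves $\int|u|^2$, because
\begin{equation*}
\int dx\,u_\alpha\,\partial_x(G_{\alpha\beta\gamma}u_\beta u_\gamma)=\frac23\int dx\,\partial_x\,G(u,u,u)=0 .
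\end{equation*}
Hence $\cA$ is antisymmetric and the Gaussian measure is stationary. Cutoff functions of $\int|u|^2$ are annihilated by $\cA$. They justify the integrations by parts below, and show that smooth functions of compact support form a core for $\cL$ and for $\cL^\dagger=\cS-\cA$.

Define $\|f\|_\pm^2=(f,(\zeta-\cS)^{\pm1}f)$. If $h=\cR f$, antisymmetry of $\cA$ gives $\|h\|_+^2=\mathrm{Re}\,(h,f)$. Thus $\|h\|_+\le\|f\|_-$, and
\begin{equation}\label{eq:Rbound}
|(f_1,\cR f_2)|\le\|f_1\|_-\,\|f_2\|_- .
\end{equation}

Let $y$ be a component with diffusion constant $D$. Let $V(x)$ be deterministic, or depend only on the other components. Then $\int V\,{:}y^2{:}=R^{-1/2}\sum_{p,p'}V_{-p-p'}\,{:}y_py_{p'}{:}$. Keeping in $-\cS$ only the damping of one of the two modes of $y$ can only increase $\|\cdot\|_-$, so
\begin{equation}\label{eq:quad}
\Big\|\int dx\,V\,{:}y^2{:}\Big\|_-^2\le\frac2R\sum_q\langle|V_q|^2\rangle\sum_p\frac1{\zeta+Dp^2}\le\Big[\frac1{\sqrt{D\zeta}}+\frac2{R\zeta}\Big]\Big\langle\int dx\,|V|^2\Big\rangle .
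\end{equation}
For deterministic $V$, a product of two different components obeys the same bound.

Next, let $f$ be real, and let $\nu$ be the spectral measure of the stationary process $f(u_s)$. Since $\min(\tau^2,4/\omega^2)\le5\tau^2/(1+\omega^2\tau^2)$, we have, at $\zeta=1/\tau$,
\begin{equation}\label{eq:KV}
\Big\|\int_0^\tau ds\,f(u_s)\Big\|^2\le5\tau\int\nu(d\omega)\,\frac{\zeta}{\zeta^2+\omega^2}=5\tau\,(f,\cR f)\le5\tau\|f\|_-^2 .
\end{equation}

Now let $\tau\le1$, and let $b$ have Fourier support in $|k|\le1$, so that $\|b''\|\le\|b'\|$. The viscous part of $I_\tau$ has norm at most $C\tau\|b'\|$. For the non-linear part we use \eqref{eq:KV} and \eqref{eq:quad} with $V=G_{\alpha\beta\gamma}b'_\alpha$. Adding the martingale gives the second of the bounds
\begin{equation}\label{eq:short}
\|I_\tau\|\le C\tau^{3/4}\|b'\|,\qquad\|u_\tau(b)-u_0(b)\|\le C\tau^{1/2}\|b'\| .
\end{equation}
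The constants do not depend on $\Lambda$ or $R$. For a larger Fourier support the same bounds hold with constants depending on the support. They give mean-square equicontinuity in time, and hence the existence of subsequential limits as the regulators are removed.

\section{Error bound for the structure factors}

We first bound $F=(\zeta-\cL_0)^{-1}y_k$. By translation invariance it has no constant term, and its linear part is $(c_0/\zeta)y_k$. We have $\|F\|_+^2=\mathrm{Re}\,(F,y_k)=c_0/\zeta$ and $\|F\|\ge|c_0|/\zeta$. The Dirichlet form is $(F,-\cS F)=D\langle\int|V_F|^2\rangle$. It follows that
\begin{equation}\label{eq:F}
\|F^\circ\|_+^2=\frac{c_0}\zeta-(\zeta+Dk^2)\frac{c_0^2}{\zeta^2}=\frac w\zeta,\qquad D\Big\langle\int dx\,|V_F|^2\Big\rangle\le\frac{c_0(1-c_0)}\zeta .
\end{equation}
In particular $0\le w\le c_0(1-c_0)$. The same holds for $\tilde F$. Since $V_F$ is independent of $y_\perp$, we have $\cB F\in L^2$, so $F$ is in the domain of $\cL$ and \eqref{eq:res} is justified. Eq.~\eqref{eq:quad} then gives
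\begin{equation}\label{eq:BF}
\|\cB F\|_-^2,\ \ \|\cB F^\circ\|_-^2,\ \ \|\tilde\cB\tilde F\|_-^2\ \le\ \frac{c_0(1-c_0)}{\zeta}\,\Theta,\qquad\Theta=\frac1{\sqrt{D^3\zeta}}+\frac2{RD\zeta}.
\end{equation}
By \eqref{eq:Rbound}, the last term of \eqref{eq:res} contributes at most $\eta^2c_0(1-c_0)\Theta$ to each of $r_{++}$ and $r_{+-}$.

The only other remainder is $\zeta\eta(\tilde F,\cB F^\circ)$, which enters $r_{+-}$. The function $\cB F^\circ$ has Wick degree exactly two in $y_\perp$, and at least one in $y$. Let $\Pi$ be the projector on such functions. It commutes with $\cS$, because $D_m=D_\phi$.

Choose the sign of $y_\perp$ so that $\tilde y=\rho y+\sqrt{1-\rho^2}\,y_\perp$, and let $\tilde F_n$ be the part of $\tilde F$ of Wick degree $n$. Then $\Pi\tilde F_n=0$ for $n\le2$. For $n\ge3$, the binomial expansion gives
\begin{equation*}
\|\Pi\tilde F_n\|_+^2=\binom n2(1-\rho^2)^2\rho^{2(n-2)}\,\|\tilde F_n\|_+^2\le3\rho^2\,\|\tilde F_n\|_+^2 .
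\end{equation*}
The last step holds because $|\rho|\le1/3$, so the coefficient decreases with $n$. Using \eqref{eq:F} and \eqref{eq:BF},
\begin{equation*}
|\zeta\eta(\tilde F,\cB F^\circ)|\le\zeta|\eta|\,\|\Pi\tilde F\|_+\|\cB F^\circ\|_-\le\sqrt3\,|\eta\rho|\,c_0(1-c_0)\sqrt\Theta .
\end{equation*}

For $|\eps|\le1/2$ we have $\eta^2\le\eps^2/6$ and $|\rho|\le2|\eps|/3$. Therefore
\begin{equation*}
|r_{++}|+|r_{+-}|\le\tfrac13\,\eps^2c_0(1-c_0)\big(\Theta+\sqrt{2\Theta}\big).
\end{equation*}
Solving \eqref{eq:cpm} gives
\begin{equation*}
c_m=c_0+\frac\eps2(1+\rho)\,w+\frac{r_{++}-r_{+-}}{1-\rho},\qquad c_\phi=c_0-\frac\eps2(1-\rho)\,w+\frac{r_{++}+r_{+-}}{1+\rho},
\end{equation*}
and so
\begin{equation}\label{eq:E}
|E_\alpha|\le\eps^2c_0(1-c_0)\Big(\frac13+\frac\Theta2+\sqrt{\frac\Theta2}\Big)\le\eps^2c_0(1-c_0)(1+\Theta).
\end{equation}
This is Eq.~\eqref{eq:first} at finite $\Lambda$ and $R$, up to the last term of $\Theta$, which vanishes as $R\to\infty$.

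\section{Limits of the scalar Burgers correlator}

As $\Lambda\to\infty$, the regularized scalar equation converges to the Cole-Hopf solution on the ring~\cite{GJ,GP}. As $R\to\infty$, that solution converges to the one on the line. Since the Cole-Hopf dynamics preserves the order of initial data, its correlator is a probability measure in $x$~\cite{BQS}. Hence
\begin{equation*}
|c_0(k)-c_0(k')|^2\le2\,[1-c_0(k-k')] .
\end{equation*}
By \eqref{eq:short} and the triangle inequality in time, the right side is $O((k-k')^2)$ at fixed $\zeta$, uniformly in $R$. Thus $c_0$ and $w$ converge locally uniformly in $k$. The functions $c_m$ and $c_\phi$ are bounded, and converge after integration against test functions. Eq.~\eqref{eq:E} therefore passes to the limit for almost every $k$, which proves \eqref{eq:first}.

The late-time limit uses three published facts about the stationary KPZ equation. The correlator is half the second derivative in $x$ of the height variance~\cite{BQS}. The rescaled height converges in law to the Baik-Rains distribution~\cite{BCFV}. Its tails at $x=0$ have stretched-exponential bounds that are uniform in time~\cite{CG}, and the height at $x\ne0$ differs from it by a Brownian increment.

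The rescaled variance therefore converges. The correlator, with $x$ measured in units of $(2\sqrt2\,gt)^{2/3}$, then converges weakly to the probability density $f_{\rm KPZ}$ of Ref.~\cite{PS}. Its Fourier transform converges locally uniformly, and dominated convergence gives $c_0\to c_*$.

\end{document}
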